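\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{known}{Theorem}
\numberwithin{equation}{section}

\newcommand{\LO}{\mathrm{LO}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\wO}{\widetilde\Omega}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{How many left orders can a group have?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Linnell, reproved by Navas and Rivas, a group with infinitely many left orders has uncountably many. We show that such a group $G$ has at least $|G|$ left orders, and that the gap at $\aleph_0$ recurs at every strong limit cardinal of countable cofinality. Conversely, for every infinite $\lambda=\lambda^{\aleph_0}$ we construct a group of cardinality $\lambda$ with exactly $\lambda$ left orders. Under the generalized continuum hypothesis this determines the possible infinite numbers of left orders for groups of each cardinality. We also show that Linnell's theorem has no local version: every compact zero-dimensional Hausdorff space is a clopen subset of some space of left orders.
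\end{abstract}

\section{Introduction}

An \emph{order} on a group $G$ means a left-invariant total order. We identify it with its positive cone $P$. The orders form a closed subset $\LO(G)$ of $\{0,1\}^G$, on which $G$ acts by conjugation. Thus $\LO(G)$ is a \emph{Boolean space} (compact, Hausdorff and zero-dimensional) and $|\LO(G)|\le 2^{|G|}$. We write $\cc=2^{\aleph_0}$.

\subsection*{Previous results}

Navas and Rivas \cite{NR} developed their characterization of Conradian orders by crossings in order to treat groups of arbitrary cardinality. Their paper culminates in a new proof of the following result.

\begin{known}[Linnell \cite{Li}; Navas--Rivas {\cite[Theorem 3.1]{NR}}]
If $\LO(G)$ is infinite, then it is uncountable.
\end{known}

The locally indicable case is due to Zenkov \cite{Ze}, and Navas \cite{Na} gave another proof for countable groups. The arguments of \cite{Na,NR} produce a perfect set of orders, and hence at least $\cc$ of them. Tararin classified the groups with finitely many orders; their number is always a power of $2$ (see \cite{KM}). The upper bound $2^{|G|}$ is attained by free abelian groups of infinite rank \cite{DDHPV}.

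Clay, Mann and Rivas \cite{CMR} extended the dichotomy to circular orders. It fails for bi-invariant orders \cite{Bu}, and Kazmi \cite{Ka} constructed countable spaces of bi-invariant orders of every finite Cantor--Bendixson rank $n\geq 2$. An infinite space $\LO(G)$ can have isolated points \cite{DD,MR}.

As far as I know, $\cc$ has remained the best general lower bound for $|\LO(G)|$, and no group was known whose number of orders is not a (finite or infinite) power of $2$.

\subsection*{New results}

An infinite cardinal $\mu$ is a \emph{strong limit} if $2^\nu<\mu$ for all $\nu<\mu$. The first two are $\aleph_0$ and $\beth_\omega$. Both of the following theorems are proved in ZFC.

\begin{mainthm}\label{A}
Let $G$ be a group with infinitely many orders.
\begin{enumerate}
\item[(1)] $|\LO(G)|\ge\max(|G|,\cc)$.
\item[(2)] If $\mu$ is a strong limit cardinal of countable cofinality and $|\LO(G)|\ge\mu$, then $|\LO(G)|\ge 2^\mu$.
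\end{enumerate}
\end{mainthm}

The known theorem is the case $\mu=\aleph_0$ of (2). Most of the paper is devoted to the converse direction.

\begin{mainthm}\label{B}
Let $X$ be a nonempty Boolean space with at most $\kappa$ clopen subsets, where $\kappa$ is an infinite cardinal. There are a group $G$ of cardinality $\kappa$ and elements $z,a\in G$ such that:
\begin{enumerate}
\item[(1)] the clopen set $\{P\in\LO(G): z,a\in P\}$ is homeomorphic to $X$;
\item[(2)] $|\LO(G)|=\max(|X|,\kappa^{\aleph_0})$.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{C}
Let $\kappa$ and $\lambda$ be infinite cardinals.
\begin{enumerate}
\item[(1)] If $\lambda^{\aleph_0}=\lambda$, some group of cardinality $\lambda$ has exactly $\lambda$ orders. This applies to $\cc,\cc^+,\cc^{++},\dots$, and to $\beth_{\omega_1}$, which is not a power of $2$. No group has exactly $\beth_\omega$ orders.
\item[(2)] Assume the generalized continuum hypothesis. There is a group of cardinality $\kappa$ with exactly $\lambda$ orders if and only if either $\lambda=\kappa^+$, or $\lambda=\kappa$ and $\cf(\kappa)>\omega$. In particular, $\lambda$ is the number of orders of some group if and only if $\cf(\lambda)>\omega$.
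\item[(3)] The statement ``some group has exactly $\aleph_{\omega+\omega}$ orders'' is independent of ZFC, if ZFC is consistent.
\end{enumerate}
\end{maincor}

\begin{proof}
(1) Apply Theorem \ref{B} with $X$ a point, and Theorem \ref{A}(2).

(2) Theorem \ref{A}(1) gives $\kappa\le\lambda\le2^\kappa=\kappa^+$. The value $\kappa^+$ is obtained from $X=\{0,1\}^\kappa$. If $\cf(\kappa)>\omega$, then $\kappa^{\aleph_0}=\kappa$ and (1) applies. If $\cf(\kappa)=\omega$, then $\kappa$ is a strong limit and Theorem \ref{A}(2) excludes $\lambda=\kappa$.

(3) By (2), the statement is false under the generalized continuum hypothesis. By Easton's theorem \cite[Chapter 15]{Je}, it is consistent that $2^{\aleph_n}=\aleph_{\omega+n+1}$ for all $n<\omega$. In that case let $X$ be the one-point compactification of $\bigsqcup_n\{0,1\}^{\aleph_n}$. It has $\aleph_{\omega+\omega}$ points and $\aleph_\omega$ clopen sets, and $\aleph_\omega^{\aleph_0}=\cc=\aleph_{\omega+1}$. Apply Theorem \ref{B}.
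\end{proof}

\begin{maincor}
There is a countable group with exactly $\aleph_0$ orders in which two given elements are positive. For every ordinal $\alpha$ there is a group $G$ of cardinality $\max(|\alpha|,\aleph_0)$ such that $\LO(G)$ has a point of Cantor--Bendixson rank exactly $\alpha$.
\end{maincor}

\begin{proof}
Take for $X$ the ordinal interval $[0,\omega]$, respectively $[0,\omega^\alpha]$.
\end{proof}

The construction does not give finitely generated groups, and I do not know whether this last corollary has a finitely generated version.

\subsection*{Method}

For Theorem \ref{A} we use the conjugation action, as in \cite{Li}, and bound its stabilizers. For Theorem \ref{B} we build a group $G$ with a central element $z$, and actions of $G/\gen z$ on circularly ordered sets, one for each $x\in X$. By repeated amalgamation we express elements of $G$ as products of square roots of $z$. Inequalities of Milnor--Wood type then force every order with $z>1$ to have the same translation numbers as one of the given actions. The amalgams keep the stabilizers of all cuts cyclic, so each action yields few orders.

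Several ingredients are classical. The principle that translation numbers determine an action up to semiconjugacy goes back to Ghys and Matsumoto; see \cite{Gh}. For orders defined through trees, and for circular orders on amalgams, compare \cite{DS,CG}. The use of an element with a single fixed point to single out an order is modelled on the isolated orders of \cite{DD,MR}.

\section{Proof of Theorem \ref{A}}

Fix $P\in\LO(G)$. Its convex subgroups form a chain. For $g\ne1$, let $C_g$ be the smallest convex subgroup containing $g$, and $D_g$ the largest one not containing $g$. Call $(C_g,D_g)$ the \emph{jump} of $g$, and let $J(P)$ be the set of jumps.

\begin{lem}\label{stab}
Let $H=\{h\in G:hPh^{-1}=P\}$. Then $|\LO(G)|\ge2^{|J(P)|}$ and $|H|\le\cc^{|J(P)|}$.
\end{lem}

\begin{proof}
If $D$ is a convex subgroup and $g\notin D$, all elements of $DgD$ have the sign of $g$. So a product of two elements with different jumps has the jump and sign of the factor with the larger jump. If $g,h$ have the same jump and sign, then $g$ lies between $1$ and $gh$, so $gh$ also has that jump and sign. Consequently, reversing the signs on any set of jumps gives another positive cone. This standard construction proves the first inequality.

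Right multiplication by an element of $H$ preserves the order of $G$. So for $1<h\in H$ the convex set
\[\{g: h^{-n}\le g\le h^n\text{ for some }n\ge 1\}\]
is a subgroup, and therefore equals $C_h$. Let $(C,D)$ be a jump. Conjugation by an element of $H\cap C$ preserves the order and $C$, so it preserves $D$. Thus $(H\cap C)/(H\cap D)$ is an ordered group. It is Archimedean by the description of $C_h$, so it embeds in $\R$ by H\"older's theorem.

For each jump $(C,D)$ we can therefore label the left cosets of $H\cap D$ in $H$ by real numbers, so that distinct cosets within one coset of $H\cap C$ get distinct labels. Recording the labels of the cosets containing $h$ defines a map $H\to\R^{J(P)}$. It is injective, since $h\ne h'$ receive different labels at the jump of $h^{-1}h'$.
\end{proof}

The next lemma is known. For completeness we derive it from Linnell's theorem as stated above.

\begin{lem}\label{cont}
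If $|\LO(G)|<\cc$, then $\LO(G)$ is finite.
\end{lem}

\begin{proof}
Assume $\LO(G)\neq\emptyset$, and let $M$ be a minimal nonempty closed invariant subset. Since $|M|<\cc$, it has an isolated point. By minimality and compactness, $M$ is finite. So some order $P$ has a stabilizer $H$ of finite index. Given $f,g>1$, choose $n\geq1$ with $g^n\in H$. Then $fg^n>g^n\ge g$, so $P$ is Conradian.

By Conrad's theorem \cite[Theorem 4.1]{Co}, for each jump $(C,D)$ the subgroup $D$ is normal in $C$, and $C/D$ embeds in $\R$. Any order of $C/D$ can be used to redefine the signs on $C\setminus D$. A torsion-free abelian group of rank at least $2$ has at least $\cc$ orders, so each $C/D$ has rank one. By Lemma \ref{stab} there are finitely many jumps. Hence $G$ is countable, and $\LO(G)$ is a compact metrizable space with fewer than $\cc$ points. It is therefore countable, and so finite by Linnell's theorem.
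\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Let $H$ be the stabilizer of an order $P$. By the two lemmas,
\[|G|=[G:H]\cdot|H|\le|\LO(G)|\cdot\max(\cc,2^{|J(P)|})=|\LO(G)|.\]

(2) By Lemma \ref{cont} we may assume $\mu>\aleph_0$. We use two theorems of general topology; see \cite{Ho}. The \emph{character} of a point is the least size of a neighbourhood base at it.
\begin{itemize}
\item (\v Cech--Posp\'\i\v sil.) A nonempty compact Hausdorff space in which all points have character at least $\mu$ has at least $2^\mu$ points.
\item (Hajnal--Juh\'asz.) Let $\nu$ be infinite. If all points of a Hausdorff space have character at most $\nu$, and all families of pairwise disjoint nonempty open sets have size at most $\nu$, then the space has at most $2^\nu$ points.
\end{itemize}

Suppose that $\mu\le|\LO(G)|<2^\mu$. Since $|\LO(G)|\le2^{|G|}$, we have $|G|\ge\mu$. By Lemma \ref{stab}, every order has fewer than $\mu$ jumps, and hence a stabilizer of size less than $\mu$. So every orbit in $\LO(G)$ has size at least $\mu$.

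Let $M$ be a minimal nonempty closed invariant subset of $\LO(G)$. By \v Cech--Posp\'\i\v sil, some point of $M$ has character $\chi<\mu$ in $M$. Its orbit $Y$ is dense in $M$ and consists of points of character $\chi$.

Let $V\subseteq M$ be nonempty and open. Finitely many translates of $V$ cover $M$, so $|V\cap Y|\ge\mu$. By Hajnal--Juh\'asz, for every $\nu<\mu$ the space $V\cap Y$ has $\nu$ pairwise disjoint nonempty open subsets. They are traces of open subsets of $V$, which are pairwise disjoint because $Y$ is dense. Thus, for each $\nu<\mu$, every nonempty open subset of $M$ contains $\nu$ pairwise disjoint nonempty clopen sets.

Write $\mu=\sum_{n<\omega}\nu_n$ with $\nu_n<\mu$. Choose $2^{\nu_0}$ disjoint nonempty clopen sets in $M$, then $2^{\nu_1}$ inside each of them, and so on. By compactness, the intersection along each branch is nonempty. Hence $|M|\ge\prod_n2^{\nu_n}=2^\mu$, a contradiction.
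\end{proof}

\section{Tools for the construction}

From now on $X$ and $\kappa$ are as in Theorem \ref{B}, and $\lambda=\kappa^{\aleph_0}$. Note that $\lambda^{\aleph_0}=\lambda$.

\subsection{Translation numbers}

Let $z$ be a central element of a group $G$. A \emph{$z$-line} is a nonempty linearly ordered set $L$ with an order-preserving action of $G$, such that for all $p,q\in L$ there is $n\ge1$ with $z^np>q$. The \emph{translation number} of $g\in G$ is
\[\tau(g)=\lim_{n\to\infty}m_n/n,\qquad\text{where } z^{m_n}p\le g^np<z^{m_n+1}p.\]
The limit exists because $0\le m_{n+n'}-m_n-m_{n'}\le1$, and it does not depend on $p$. It has the usual properties:
\begin{enumerate}
\item[(T1)] $\tau$ is conjugation invariant, and $\tau(z^kg^n)=k+n\tau(g)$ for $k,n\in\Z$.
\item[(T2)] If $gp\ge z^kp$ for some $p$, then $\tau(g)\ge k$. The same holds with both inequalities reversed.
\item[(T3)] If $gp\le hp$ for all $p$, then $\tau(g)\le\tau(h)$.
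\item[(T4)] $|\tau(gh)-\tau(g)-\tau(h)|\le2$.
\item[(T5)] Two $z$-lines related by a nondecreasing equivariant map have the same translation numbers.
\end{enumerate}
Here (T4) follows from (T2), and the others follow from the definition. We write $[t,u]=tut^{-1}u^{-1}$.

\begin{lem}\label{MW}
In any $z$-line the following hold.
\begin{enumerate}
\item[(a)] If $k\ge2$ and $s_1^2=\dots=s_k^2=z$, then $\tau(s_k\cdots s_1)\ge1$.
\item[(b)] If $0<\tau(t)<1$, then $\tau([t,u])<1$ for all $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The element $s_2s_1$ is conjugate to $s_1s_2=z^2(s_2s_1)^{-1}$, so $\tau(s_2s_1)=1$ by (T1). Each $s_i$ has translation number $1/2$, so it moves every point up by (T2). Apply (T3).

(b) The element $ut^{-1}u^{-1}$ has negative translation number, so it moves every point down. By (T3), $\tau([t,u])\le\tau(t)$.
\end{proof}

\subsection{Circular orders}

A linear order on a set $\Omega$ induces a \emph{circular order}: a triple is positive if some cyclic permutation of it is increasing. The linear orders inducing a given circular order are its \emph{cuts}. Any two cuts have the form $A+B$ and $B+A$, where $+$ denotes concatenation. For $o\in\Omega$, we write $<_o$ for the unique cut with least element $o$. An \emph{arc} is a set which, in one and hence every cut, is convex or has convex complement.

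Given a cut, the \emph{cover} of $\Omega$ is $\wO=\Z\times\Omega$, ordered lexicographically, with the shift $\sigma(n,p)=(n+1,p)$. Up to isomorphism over $\Omega$, it does not depend on the cut. Every automorphism of $\Omega$ lifts to an order automorphism of $\wO$ commuting with $\sigma$, uniquely up to a power of $\sigma$. Measuring translation numbers with respect to $\sigma$, we get two consequences.
\begin{enumerate}
\item[(L1)] Two lifts of the same automorphism with the same translation number are equal.
\item[(L2)] Let $\Omega$ be a nonempty subset of a circularly ordered set $\Omega'$, and identify $\wO$ with its preimage in $\wO'$. If $f$ is an automorphism of $\Omega'$ with $f\Omega=\Omega$, then restriction is a bijection from the lifts of $f$ to the lifts of $f|_\Omega$. It preserves translation numbers.
\end{enumerate}

Call $\Omega$ \emph{small} if one, and hence every, cut has at most $\lambda$ initial segments. Then $|\Omega|\le\lambda$, and $\wO$ has at most $\lambda$ initial segments.

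Call an action on $\Omega$ by automorphisms \emph{thin} if the stabilizer of every cut is trivial or infinite cyclic. The same is then true of point stabilizers, since the stabilizer of $o$ preserves $<_o$.

\subsection{Planar trees}

Our trees are infinite, and need not be locally finite. The \emph{link} $\lk(v)$ of a vertex is the set of edges at $v$. A \emph{planar tree} is a tree $T$ with a circular order on each link. Let $\partial T$ be the set of ends and leaves of $T$. For a non-leaf vertex $v$, let $\pi_v:\partial T\to\lk(v)$ send $p$ to the first edge of the path from $v$ to $p$. This map is onto.

Given distinct $p,q,r\in\partial T$, there is a unique $v$ at which $\pi_v(p),\pi_v(q),\pi_v(r)$ are distinct. Declare $(p,q,r)$ positive if this triple of edges is positive in $\lk(v)$.

\begin{lem}\label{tree}
Let $T$ be a planar tree.
\begin{enumerate}
\item[(a)] This rule defines a circular order on $\partial T$. Each edge divides $\partial T$ into two arcs, its \emph{sides}.
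\item[(b)] If all links are small, then $\partial T$ is small.
\item[(c)] Let a group act on $T$, preserving the planar structure. Suppose that the stabilizer of each non-leaf vertex acts thinly on its link, and that no nontrivial element fixes an infinite ray pointwise. Then the action on $\partial T$ is thin.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose a non-leaf root and a cut of its link. At every other vertex, use the cut starting with the edge towards the root. This orders the children of each vertex, and so orders $\partial T$ lexicographically. The \emph{shadow} of a vertex, meaning the set of points of $\partial T$ reached from the root through it, is convex.

Let $p<q<r$, and let $v$ be the vertex separating them. Either the three paths from $v$ go to children in increasing order, or the path to one of $p,r$ goes to the parent and the other two go to children in increasing order. In each case $(p,q,r)$ is positive. So the lexicographic order induces our rule. One side of each edge is a shadow, so both sides are arcs.

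(b) The tree has at most $\lambda$ vertices and at most $\lambda^{\aleph_0}=\lambda$ ends. Let $S$ be a nonempty proper initial segment of the lexicographic order. Call a vertex \emph{split} if its shadow meets both $S$ and its complement. Each vertex has at most one split child, so the split vertices form a path from the root.

If this path is a ray with end $\xi$, then $S$ is $\{p:p<\xi\}$ or $\{p:p\le\xi\}$. If it stops at $v$, then $S$ is determined by $v$ and an initial segment of the children of $v$. There are at most $\lambda$ possibilities in all.

(c) Let $H$ be the stabilizer of a cut of $\partial T$. By (a), exactly one side of each edge contains a nonempty initial segment of this cut. Orient the edge towards that side. This orientation is $H$-invariant. Two nonempty initial segments always meet, so each vertex has at most one outgoing edge. The maximal directed paths starting at adjacent vertices merge. Hence all maximal directed paths stop at the same vertex or converge to the same end, and $H$ fixes that vertex or end.

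If it is an end, the eventual shift along a ray to that end is a homomorphism $H\to\Z$. It is injective, because an element of its kernel fixes a ray pointwise.

If it is a leaf, then $H$ fixes the adjacent vertex and a point of its link.

If it is a non-leaf vertex $v$, none of the arcs $\pi_v^{-1}(e)$ contains a nonempty initial segment, so they are all convex in our cut. The order in which they occur is an $H$-invariant cut of $\lk(v)$.

In all three cases $H$ is trivial or infinite cyclic.
\end{proof}

We shall use basic Bass--Serre theory \cite{Se}. In particular, an automorphism of a tree that fixes no vertex and inverts no edge is \emph{hyperbolic}: it translates along an axis, and its fixed ends are exactly the two ends of that axis.

\subsection{The building block}

For $k\ge3$, let
\[B=B(k)=\gen{s_1,\dots,s_k,z\mid s_1^2=\dots=s_k^2=z},\qquad b=s_k\cdots s_1.\]
The element $z$ is central. It has infinite order, as the homomorphism $s_i\mapsto\frac12\in\Q$ shows. A bar will always denote reduction modulo $\gen z$.

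The group $\bar B$ is a free product of $k$ groups of order two. It acts freely on the vertices of its Cayley tree, in which $\beta$ and $\beta\bar s_i$ are joined by one edge labelled $s_i$. Let $W$ be the set of ends of this tree, viewed as infinite reduced words. The ends of the axis of $\bar b$ are
\[b^+=(s_k\cdots s_1)^\infty,\qquad b^-=(s_1\cdots s_k)^\infty.\]
Put $W^*=W\setminus\bar Bb^+$.

\begin{lem}\label{block}
\begin{enumerate}
\item[(a)] The end $b^-$ lies in $W^*$, and both $b^+$ and $b^-$ have stabilizer $\gen{\bar b}$. No nontrivial element of $\bar B$ fixes two points of $\bar Bb^+$. Every element of infinite order of $\bar B$ fixes a point of $W^*$.
\item[(b)] Let $1\le r\le k-1$. There is a $\bar B$-invariant circular order $d_r$ on $W$ for which $W$ is small and the action is thin. This action lifts to an action of $B$ on $\widetilde W$ in which $z$ acts as $\sigma$ and $\tau(b)=r$.
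\end{enumerate}
\end{lem}

\begin{proof}
(a) Words in the same orbit have a common tail. The letter $s_2$ is always followed by $s_1$ in $b^+$, and by $s_3$ in $b^-$. So $b^-\in W^*$.

An element fixing $b^\pm$ eventually shifts the corresponding ray. It preserves labels, so the shift is a multiple of $k$. It therefore agrees with a power of $\bar b$ on some vertex, and equals that power. A nontrivial power of $\bar b$ fixes only the ends $b^\pm$, which gives the next assertion. Finally, an element of infinite order is hyperbolic and so fixes an end. If that end is $\beta b^+$, it also fixes $\beta b^-\in W^*$.

(b) Order the letters linearly so that $s_1,\dots,s_k$ occupy the positions
\[r,\ r-1,\ \dots,\ 1,\ r+1,\ \dots,\ k\]
respectively. Then the sequence $s_k,s_1,s_2,\dots,s_k$ has exactly $r$ descents. Give every link the resulting circular order of labels. Lemma \ref{tree} gives an invariant circular order $d_r$ on $W$, for which $W$ is small and the action is thin. Form $\widetilde W=\Z\times W$ using a lexicographic cut, in which words with different first letters are ordered as those letters are.

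The involution $\bar s_i$ has no fixed point in $W$. Let $s_i$ act by the lift with $p<s_ip<\sigma p$ at some chosen point $p$. Then $s_i^2$ is a power of $\sigma$ and $p<s_i^2p<\sigma^2p$, so $s_i^2=\sigma$. This defines an action of $B$. By (T2), $p<s_ip<\sigma p$ holds for all $p$.

Apply $s_1,\dots,s_k$ in turn to $p=(0,b^+)$. The successive words begin with $s_k,s_1,\dots,s_k$. The $\Z$-coordinate increases by $1$ at each descent and is unchanged otherwise. So $bp=\sigma^rp$.
\end{proof}

\section{The construction}

\subsection{Stages}

A \emph{stage} consists of the following data:
\begin{itemize}
\item a group $G$ of cardinality $\kappa$, a central element $z$ of infinite order, and an element $a$;
\item an infinite set $\Omega$ with an action of $\Gamma=G/\gen z$, and a point $o\in\Omega$;
\item for each $x\in X$, a $\Gamma$-invariant circular order $c_x$ on $\Omega$, and an action of $G$ on its cover $\wO_x$ which lifts the action of $\Gamma$, with $z$ acting as $\sigma$.
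\end{itemize}
We always form $\wO_x=\Z\times\Omega$ using the cut $<_{o,x}$ of $c_x$ that starts at $o$. It is a $z$-line, and we denote its translation number by $\tau_x$. We require:
\begin{enumerate}
\item[(S1)] For each $x$, the set $(\Omega,c_x)$ is small and the action of $\Gamma$ on it is thin.
\item[(S2)] Every element of infinite order of $\Gamma$ fixes a point of $\Omega$.
\item[(S3)] The stabilizer of $o$ is $\gen{\bar a}$. For each $x$ we have $\tau_x(a)=0$, and for all $p,q\in\Omega\setminus\{o\}$ there is $n\ge1$ with $\bar a^np<_{o,x}q$.
\item[(S4)] The $c_x$-orientation of each triple is a locally constant function of $x$.
\item[(S5)] For each $g\in G$, the function $x\mapsto\tau_x(g)$ is locally constant.
\end{enumerate}
By (S2), every element of $\Gamma$ has a periodic point, so every $\tau_x(g)$ is rational. By (S3), $o$ is the only periodic point of $\bar a$.

\begin{lem}\label{gen}
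Given (S2) and (S4), it suffices to check (S5) on a generating set of $G$.
\end{lem}

\begin{proof}
Write the action on $\wO_x$ as $g(n,p)=(n+e_x(g,p),\bar gp)$. Then
\[e_x(gh,p)=e_x(g,\bar hp)+e_x(h,p).\]
So the elements $g$ such that $x\mapsto e_x(g,p)$ is locally constant for every $p$ form a subgroup $K$.

The difference $e_x(g,p)-e_x(g,o)$ is $0$ if $\bar go\le_{o,x}\bar gp$, and $1$ otherwise. By (S4) it is locally constant. Choose $p$ and $m\ge1$ with $\bar g^mp=p$. Then $m\tau_x(g)=\sum_{i=0}^{m-1}e_x(g,\bar g^ip)$, so $\tau_x(g)-e_x(g,o)$ is locally constant too. Thus $g\in K$ if and only if $x\mapsto\tau_x(g)$ is locally constant.
\end{proof}

\subsection{The initial stage}

List the clopen subsets of $X$ as $A_i$ ($i<\kappa$), allowing repetitions. Let $\Gamma_0$ be the free group on $a$ and $t_i,u_i$ ($i<\kappa$), and let $G_0=\Gamma_0\times\gen z$.

\begin{lem}\label{init}
There is a stage with group $G_0$ and set $\Omega_0$ such that, for all $x$:
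\begin{enumerate}
\item[(a)] $\tau_x(t_i)=\mathbf 1_{A_i}(x)$, $\tau_x(u_i)=0$ and $\tau_x([t_i,u_i])=1$;
\item[(b)] each element $a^nu_0$ ($n\in\Z$) fixes two points of $\Omega_0$;
\item[(c)] there is $E\subseteq\Omega_0$ of size $\lambda$ such that, for all distinct $\xi,\eta\in E$, some $g\in G_0$ moves the lifts of $\xi$ down and the lifts of $\eta$ up.
\end{enumerate}
\end{lem}

\begin{proof}
Delete the edges labelled $a$ from the Cayley tree of $\Gamma_0$. For each coset $\gamma\gen a$, add a vertex joined to all elements of the coset, and attach one leaf to that vertex. The result is a tree $T_0$ on which $\Gamma_0$ acts without inversions. Let $o$ be the leaf at the vertex $\gen a$.

Naming edges by their other endpoints, order the link of $\gen a$ by
\[o<\dots<a^2<a<1<a^{-1}<a^{-2}<\cdots.\]
Order the link of the vertex $1$ by putting $\gen a$ first, followed by the consecutive blocks
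\[u_i<t_i<u_i^{-1}<t_i^{-1}\]
in increasing order of $i$. Transport the induced circular orders by $\Gamma_0$. Let $\Omega_0=\partial T_0$, and let every $c_x$ be its circular order. Then (S4) holds.

The links are small; the link of $1$ is well-ordered of size $\kappa$. Vertex stabilizers are trivial or conjugate to $\gen a$, and every ray contains a vertex with trivial stabilizer. So Lemma \ref{tree} gives (S1). An element conjugate into $\gen a$ fixes a leaf, and every other element is hyperbolic. This gives (S2) and (b).

For $y\in\Gamma_0$, let $\hat y$ be the lift with translation number $0$. It fixes all lifts of the fixed points of $y$. Define the action indexed by $x$ by
\[z\mapsto\sigma,\qquad a\mapsto\hat a,\qquad u_i\mapsto\hat u_i,\qquad t_i\mapsto\sigma^{\mathbf 1_{A_i}(x)}\hat t_i.\]
Condition (S3) follows from the order on the link of $\gen a$, and (S5) follows from Lemma \ref{gen}. It remains to treat the commutators and (c).

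For a letter $y\in\{t_i^{\pm1},u_i^{\pm1}\}$, let $\Omega(y)$ be the arc of points reached from $1$ through $y$. Then $y$ maps $\Omega_0\setminus\Omega(y^{-1})$ onto $\Omega(y)$, and fixes the end $y^\infty\in\Omega(y)$. Fix $i$, and let $(y_n)_{n\in\Z}$ be the $4$-periodic sequence with
\[(y_0,y_1,y_2,y_3)=(t_i,u_i^{-1},t_i^{-1},u_i).\]
The four arcs lift to convex sets $\dots<I_0<I_1<\cdots$, where $I_n$ lies over $\Omega(y_n)$ and $\sigma I_n=I_{n+4}$. We claim that
\begin{equation}\label{pp}
\hat y_n\text{ maps the set of points strictly between $I_{n-2}$ and $I_{n+2}$ into }I_n.
\end{equation}
Indeed, $y_{n\pm2}=y_n^{-1}$, so the image is a convex set lying over $\Omega(y_n)$. It meets $I_n$, because $\hat y_n$ has a fixed point there.

By \eqref{pp}, the map $[\hat t_i,\hat u_i]=\hat y_4\hat y_3\hat y_2\hat y_1$ sends $I_0$ into $I_4=\sigma I_0$. So it has translation number $1$, which proves (a).

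Also by \eqref{pp}, $\hat u_i=\hat y_3$ moves the points of $I_4$ down, and moves the points between $I_2$ and $I_3$ up. So it moves points over $\Omega(t_i)$ down, and points over $\Omega(t_{i'})$ up for every $i'\ne i$. Let $E$ be the set of ends $t_{i_1}t_{i_2}t_{i_3}\cdots$, which has size $\kappa^{\aleph_0}$. Given distinct $\xi,\eta\in E$, let $w$ be their longest common prefix and let $t_i$ be the next letter of $\xi$. Then $g=wu_iw^{-1}$ satisfies (c).
\end{proof}

\subsection{Extending a stage}

A stage $(G',\Omega')$ \emph{extends} a stage $(G,\Omega)$ if $G\le G'$ and $\Omega\subseteq\Omega'$, with the same $z,a,o$, and the circular orders and actions of the larger stage restrict to those of the smaller. By (T5), the functions $\tau_x$ of the two stages then agree on $G$.

\begin{lem}\label{glue}
In a stage, let $p_j$ ($j\in J$, $|J|\le\kappa$) be points such that $o$ and the $p_j$ lie in pairwise distinct orbits. Suppose that the stabilizer of $p_j$ is infinite cyclic, generated by $\bar g_j$ with $g_j\in G$. Put $m_j=\min_x\tau_x(g_j)$. Then there is an extension in which:
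\begin{enumerate}
\item[(i)] $o$ and the $p_j$ still lie in pairwise distinct orbits, and have the same stabilizers as before;
\item[(ii)] each $z^{1-m_j}g_j$ is a product of at least two square roots of $z$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $x\mapsto\tau_x(g_j)$ is integer-valued, because $\bar g_j$ fixes a point. It takes finitely many values, by (S5) and compactness. Put
\[h_j=z^{1-m_j}g_j,\qquad r_j(x)=\tau_x(h_j)\ge1.\]
Choose $k_j\ge3$ greater than all the $r_j(x)$. Let $B_j,b_j,W_j,W_j^*$ be a copy of the building block with $k=k_j$.

\emph{The group.} Both $\gen{z,h_j}\le G$ and $\gen{z,b_j}\le B_j$ are free abelian of rank two. Form $G'$ by amalgamating every $B_j$ with $G$, identifying $z$ with $z$ and $b_j$ with $h_j$. This is the fundamental group of a star-shaped tree of groups. So $G$ embeds in $G'$, the element $z$ is central, $|G'|=\kappa$, and (ii) holds. The quotient $\Gamma'=G'/\gen z$ is the corresponding amalgam of $\Gamma$ and the $\bar B_j$ along the subgroups $C_j=\gen{\bar g_j}=\gen{\bar b_j}$.

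\emph{The tree.} The Bass--Serre tree of $\Gamma'$ has a vertex $v$ with stabilizer $\Gamma$, and vertices $v_j$ with stabilizers $\bar B_j$. The edge $e_j$ joining $v$ to $v_j$ has stabilizer $C_j$. Identify the edges at $v$ with points of $\Omega$ by $\gamma e_j\leftrightarrow\gamma p_j$. Identify the edges at $v_j$ with points of $W_j$ by $\beta e_j\leftrightarrow\beta b_j^+$. The points not used form the sets
\[\Omega^*=\Omega\setminus\bigcup_j\Gamma p_j\qquad\text{and}\qquad W_j^*.\]
Attach a leaf at $v$ for each point of $\Omega^*$, and a leaf at $v_j$ for each point of $W_j^*$. Do the same equivariantly at all other vertices. We obtain a $\Gamma'$-tree $T$, independent of $x$, with $\lk(v)=\Omega$ as a $\Gamma$-set and $\lk(v_j)=W_j$ as a $\bar B_j$-set.

Let $\Omega'=\partial T$. For $x\in X$, give $\lk(v)$ the circular order $c_x$, give $\lk(v_j)$ the circular order $d_{r_j(x)}$, and transport these by $\Gamma'$. Let $c'_x$ be the resulting circular order on $\Omega'$. Each triple is decided in a single link, which does not depend on $x$. So (S4) holds.

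Every ray in $T$ passes through a translate of some $v_j$ along two edges of the Bass--Serre tree. By Lemma \ref{block}(a), only the identity fixes both edges. So Lemma \ref{tree} gives (S1).

\emph{The inclusion of $\Omega$.} Define $\iota:\Omega\to\Omega'$ as follows. A point of $\Omega^*$ goes to the corresponding leaf at $v$. The point $\gamma p_j$ goes to $\gamma\ell_j$, where $\ell_j$ is the leaf at $v_j$ corresponding to $b_j^-$. By Lemma \ref{block}(a), the stabilizer of $\ell_j$ in $\Gamma'$ is $C_j$. So $\iota$ is well defined and $\Gamma$-equivariant. Since $\pi_v\circ\iota$ is the identity, $\iota$ is injective and carries $c_x$ to the restriction of $c'_x$. We identify $\Omega$ with its image. Likewise, the leaves at $v_j$ form a $\bar B_j$-invariant copy of $(W_j^*,d_{r_j(x)})$ in $\Omega'$.

The points $o$ and $p_j$ are now leaves at the vertices $v$ and $v_j$, which lie in pairwise distinct orbits. The stabilizers of these leaves are $\gen{\bar a}$ and $C_j$. This proves (i).

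An element of infinite order of $\Gamma'$ is either hyperbolic, or conjugate into $\Gamma$ or some $\bar B_j$. Accordingly it fixes an end, a translate of a point of $\Omega$, or a translate of a point of $W_j^*$. This proves (S2).

\emph{The lifted actions.} Fix $x$. By (L2), the action of $G$ on $\wO_x$ extends uniquely to an action on $\wO'_x$ lifting that of $\Gamma$. In the same way, the action of $B_j$ from Lemma \ref{block}(b), with $r=r_j(x)$, restricts to the cover of $W_j^*$ and then extends to $\wO'_x$.

In all these actions $z$ acts as $\sigma$. The elements $h_j$ and $b_j$ act as lifts of the same automorphism, both with translation number $r_j(x)$. By (L1) they act identically. So the actions combine to an action of $G'$.

Condition (S5) holds for elements of $G$. It also holds for the generators $s_i$ of each $B_j$, which have translation number $1/2$. By Lemma \ref{gen} it holds on $G'$.

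It remains to check the last clause of (S3). Let $p,q\in\Omega'\setminus\{o\}$. Since $o$ is a leaf at $v$, both $\pi_v(p)$ and $\pi_v(q)$ differ from $o$. Choose $n\geq 1$ with $\bar a^n\pi_v(p)<_{o,x}\pi_v(q)$ in $\Omega$. The triple $(o,\bar a^np,q)$ is then decided at $v$ and is positive, as required.
\end{proof}

\subsection{The limit}

Start with the stage $(G_0,\Omega_0)$ of Lemma \ref{init}. Given $(G_n,\Omega_n)$, consider the conjugacy classes of nontrivial point stabilizers other than the class of $\gen{\bar a}$. These stabilizers are infinite cyclic, so there are at most $\kappa$ classes. For each class, choose a point $p_j$ with stabilizer in that class, and a generator $\bar g_j$ of this stabilizer. Then $o$ and the $p_j$ lie in pairwise distinct orbits.

Apply Lemma \ref{glue} to the $p_j$ and $g_j$. By (i), we can apply it again to the same points and the elements $g_j^{-1}$. Call the result $(G_{n+1},\Omega_{n+1})$.

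From now on, put
\[G=\bigcup_nG_n,\qquad\Omega=\bigcup_n\Omega_n,\qquad L_x=\bigcup_n\wO_{n,x}=\Z\times\Omega.\]
Then $|G|=\kappa$, and each $L_x$ is a $z$-line with translation number $\tau_x$. Conditions (S2)--(S5) pass to the union.

Call $h\in G$ \emph{pinned} if $m=\min_x\tau_x(h)$ and $M=\max_x\tau_x(h)$ are integers, and both $z^{1-m}h$ and $z^{1+M}h^{-1}$ are products of at least two square roots of $z$. All the chosen elements $g_j$ are pinned. By (S2), every $g\in G$ is therefore of at least one of three types:
\begin{enumerate}
\item[(I)] $g^n\in\gen z$ for some $n\ge1$;
\item[(II)] $g$ is conjugate to $z^kh^n$, with $h$ pinned and $k,n\in\Z$;
\item[(III)] $g$ is conjugate to $z^ka^n$, with $k,n\in\Z$ and $n\ne0$.
\end{enumerate}
An element of type (III) fixes exactly one point of $\Omega$. So Lemma \ref{init}(b) shows that
\begin{equation}\label{au}
a^nu_0\text{ is of type (I) or (II) for every }n\in\Z.
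\end{equation}

\section{The orders of $G$ and the proof of Theorem \ref{B}}

\begin{lem}\label{rigid}
Let $P$ be an order on $G$ with $z\in P$. Then $(G,<_P)$, with the action by left multiplication, is a $z$-line. Its translation number $\tau_P$ equals $\tau_x$ for exactly one $x\in X$.
\end{lem}

\begin{proof}
\emph{Step 1: it is a $z$-line.} Since $z$ is central, the set
\[N=\{g: z^{-n}<_Pg<_Pz^n\text{ for some }n\ge1\}\]
is a subgroup. It contains all elements of type (I), because $g$ lies between $1$ and $g^n$. The subgroup generated by the elements of type (I) is normal and contains all elements of type (II). By \eqref{au} it contains $a=(au_0)u_0^{-1}$, so it is all of $G$. Hence $N=G$, and $(G,<_P)$ is a $z$-line.

\emph{Step 2: for every $g\in G$,}
\begin{equation}\label{mm}
\min_x\tau_x(g)\le\tau_P(g)\le\max_x\tau_x(g).
\end{equation}
For type (I), all these translation numbers are equal by (T1). If $h$ is pinned, Lemma \ref{MW}(a) gives $1-m+\tau_P(h)\ge1$ and $1+M-\tau_P(h)\ge1$. This is \eqref{mm} for $h$, and type (II) follows by (T1).

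For type (III) it suffices to show that $\tau_P(a)=0$. We have $\tau_x(a)=\tau_x(u_0)=0$, so $|\tau_x(a^nu_0)|\le2$ for all $x$ and $n$ by (T4). By \eqref{au} and the cases already proved, $\tau_P(u_0)=0$ and $|\tau_P(a^nu_0)|\le2$. By (T4) again, $|n\tau_P(a)|\le4$ for all $n$. So $\tau_P(a)=0$.

\emph{Step 3: $\tau_P$ respects linear relations.} Suppose that $\sum_{l=1}^rn_l\tau_x(h_l)=0$ for all $x$, where $n_l\in\Z$ and $h_l\in G$. For $k\ge1$, put $w_k=h_1^{kn_1}\cdots h_r^{kn_r}$. By (T1) and (T4), $|\tau_x(w_k)|\le2r$ for all $x$. So $|\tau_P(w_k)|\le2r$ by \eqref{mm}, and hence
\[\Bigl|k\sum_ln_l\tau_P(h_l)\Bigr|\le4r.\]
As $k$ is arbitrary, $\sum_ln_l\tau_P(h_l)=0$.

\emph{Step 4: finding $x$.} Let $V$ be the $\Q$-vector space of locally constant functions $X\to\Q$. The functions $f_g:x\mapsto\tau_x(g)$ lie in $V$. They span it, since $f_{t_i}=\mathbf 1_{A_i}$. By Step 3, there is a $\Q$-linear map $\Phi:V\to\R$ with $\Phi(f_g)=\tau_P(g)$ for all $g$. In particular $\Phi(\mathbf 1_X)=\tau_P(z)=1$.

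By \eqref{mm} and Lemma \ref{init}(a), we have $0\le\tau_P(t_i)\le1$ and $\tau_P([t_i,u_i])=1$. Lemma \ref{MW}(b) now forces $\tau_P(t_i)\in\{0,1\}$. So $A\mapsto\Phi(\mathbf 1_A)$ is a finitely additive $\{0,1\}$-valued probability measure on the clopen subsets of $X$. The sets of measure one form an ultrafilter of clopen sets. Since $X$ is a Boolean space, they are the clopen neighbourhoods of a point $x$. Then $\Phi$ is evaluation at $x$, which means that $\tau_P=\tau_x$. The point is unique because the $A_i$ separate points.
\end{proof}

Let $\mathcal S_x$ be the set of nonempty proper initial segments of $L_x$, ordered by inclusion. It is a $z$-line. Applying (T5) to $p\mapsto(-\infty,p]$ shows that its translation number is $\tau_x$. Write $G_S$ for the stabilizer of $S\in\mathcal S_x$.

\begin{lem}\label{class}
Let $x\in X$.
\begin{enumerate}
\item[(a)] $|\mathcal S_x|\le\lambda$.
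\item[(b)] Each $G_S$ embeds in $\Q$. So it is trivial, or it has exactly two orders, opposite to each other.
\item[(c)] The orders $P$ on $G$ with $z\in P$ and $\tau_P=\tau_x$ are exactly the sets
\[P(S,Q)=\{g\in G:gS\supsetneq S\}\cup Q,\qquad S\in\mathcal S_x,\quad Q\in\LO(G_S).\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) A segment $S$ is determined by its traces $S_n=S\cap\wO_{n,x}$. By (S1), there are at most $\lambda^{\aleph_0}=\lambda$ possibilities.

(b) Each $S_n$ is a nonempty proper initial segment of $\wO_{n,x}$. The ordered set $zS_n\setminus S_n$ projects bijectively onto $\Omega_n$ and defines a cut. The group $G_S\cap G_n$ preserves this cut and meets $\gen z$ trivially. By thinness it is trivial or infinite cyclic. So $G_S$ is torsion-free and locally cyclic.

(c) Since $G$ preserves the linear order of $\mathcal S_x$, the set $P=P(S,Q)$ is a positive cone. It contains $z$. The map $g\mapsto gS$ from $(G,<_P)$ to $\mathcal S_x$ is nondecreasing and equivariant, so $\tau_P=\tau_x$ by (T5).

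Conversely, suppose that $z\in P$ and $\tau_P=\tau_x$. Fix $p\in L_x$ and put
\[S=\bigcup_{h\le_P1}(-\infty,hp].\]
If $h\le_P1$, then $\tau_x(h)=\tau_P(h)\le0$, so $hp<zp$ by (T2). Thus $p\in S$ and $zp\notin S$, so $S\in\mathcal S_x$. We have
\[gS=\bigcup_{h\le_Pg}(-\infty,hp].\]
So $gS\supseteq S$ if $g>_P1$, and $gS\subseteq S$ if $g<_P1$. Hence $P=P(S,P\cap G_S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(2) Every order contains $z$ or is the opposite of one that does. So Lemmas \ref{rigid} and \ref{class} give
\[|\LO(G)|\le2\cdot|X|\cdot\lambda\cdot2=\max(|X|,\lambda).\]
The same lemmas show that each $x$ gives at least one order, and that different points give different orders. So $|\LO(G)|\ge|X|$.

Now fix $x$. For each $\xi$ in the set $E$ of Lemma \ref{init}(c), choose a lift $\tilde\xi\in L_x$ and an order $P_\xi=P(S,Q)$ with $S=(-\infty,\tilde\xi]$. For $\xi\ne\eta$, that lemma provides an element of $P_\eta\setminus P_\xi$. So $|\LO(G)|\ge\lambda$.

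(1) Let $U=\{P\in\LO(G):z,a\in P\}$. Define $\varphi:U\to X$ by $\tau_P=\tau_{\varphi(P)}$. The number $\tau_P(z^{-1}t_i^2)$ equals $1$ if $\varphi(P)\in A_i$, and $-1$ otherwise. By (T2),
\[\varphi^{-1}(A_i)=\{P\in U:z^{-1}t_i^2\in P\},\]
so $\varphi$ is continuous. As $U$ is compact, it remains to show that $\varphi$ is bijective.

Fix $x$, and write $o_n=(n,o)\in L_x$. By (S3), $a$ fixes each $o_n$. Let $S_*=(-\infty,o_0]$, and let $Q_*$ be the unique order on $G_{S_*}$ that contains $a$. Then $P(S_*,Q_*)\in\varphi^{-1}(x)$.

Let $P=P(S,Q)$ be any element of $\varphi^{-1}(x)$. Translating $S$ by a power of $z$ does not change $P$, so we may assume that $o_0\in S$ and $o_1\notin S$. Since $a\in P$, we have $a^{-1}S\subseteq S$.

Suppose that $S$ contains a point $p$ of the open interval $(o_0,o_1)$. For each $q$ in this interval, (S3) gives $n\geq1$ with $a^nq<p$. Then $q\in a^{-n}S\subseteq S$. Hence $S$ is either $(-\infty,o_0]$ or $(-\infty,o_1)$.

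In both cases $G_S$ is the stabilizer of $o_0$, and $gS\supsetneq S$ if and only if $go_0>o_0$, because $o_1=zo_0$ and $z$ is central. Finally $a\in Q$, so $Q=Q_*$. Thus $P=P(S_*,Q_*)$, and $\varphi$ is a homeomorphism.
\end{proof}

\end{document}
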